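\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rc}{\mathscr{R}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\ddc}{dd^c}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title{On products of Hodge-Riemann forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a wedge-product of Hodge-Riemann forms of arbitrary degrees is a Hodge-Riemann form. This gives mixed hard Lefschetz and Hodge-Riemann theorems on compact K\"ahler manifolds in which the factors need not be built from $(1,1)$-forms. We also show that the Hodge-Riemann cone of Dinh and Nguy\^en is a connected component of the set of Lefschetz forms, which solves a problem of these authors.
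\end{abstract}

\noindent
{\bf Classification AMS 2020}: 32Q15, 14C30, 58A14, 15A75.

\section{Introduction}

Consider a connected compact K\"ahler manifold $(X,\omega)$ of dimension $n$, integers $p,q,k\geq0$ with $p+q+k=n$, and a smooth closed real $(k,k)$-form $\Omega$ on $X$. They define a Hermitian form on $H^{p,q}(X,\C)$ by
$$Q(\{\alpha\},\{\beta\}):=\eps_{p,q}\int_X\alpha\wedge\ov\beta\wedge\Omega,
\qquad \eps_{p,q}:=i^{p-q}(-1)^{\frac{(p+q)(p+q-1)}{2}}.$$
A class is {\it primitive} if its cup-product with $\{\Omega\wedge\omega\}$ vanishes. For the bidegree $(p,q)$, the class $\{\Omega\}$ satisfies the {\it Hodge-Riemann theorem} if $Q$ is positive-definite on the primitive subspace. It satisfies the {\it hard Lefschetz theorem} if the cup-product with $\{\Omega\}$ maps $H^{p,q}(X,\C)$ bijectively onto $H^{n-q,n-p}(X,\C)$. It satisfies the {\it Lefschetz decomposition theorem} if $H^{p,q}(X,\C)$ is the $Q$-orthogonal direct sum of the primitive subspace and $\{\omega\}\smile H^{p-1,q-1}(X,\C)$.

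The three theorems are classical for $\Omega=\omega^k$, see \cite{Voisin}. They hold when $\Omega$ is a product of $k$ K\"ahler forms. This mixed version goes back to Gromov \cite{Gromov}. It is due to Timorin \cite{Timorin} in the linear case and to Dinh-Nguy\^en \cite{DN06} in general, see also Cattani \cite{Cattani}. Positivity of $\Omega$ alone is not enough \cite[\S9]{BS}. In \cite{DN13}, Dinh and Nguy\^en obtained the three theorems when $\Omega$ can be deformed to $\omega^k$, at each point, in such a way that a whole sequence of Lefschetz maps remain invertible. It is then a basic question to understand which forms have such properties. Our aim is to show that the pointwise Hodge-Riemann property is intrinsic and multiplicative, so that the mixed theorems hold with factors of any degrees.

Call a real $(k,k)$-form $\Omega$ on a vector space of dimension $p+q+k$ {\it Hodge-Riemann for the bidegree $(p,q)$} if, for some K\"ahler form $\omega$,
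\begin{equation}\label{eq_hr}
\eps_{p,q}\,\alpha\wedge\ov\alpha\wedge\Omega>0
\quad\mbox{for every $(p,q)$-form $\alpha\neq0$ with }\alpha\wedge\Omega\wedge\omega=0.
\end{equation}
We say that $\Omega$ is {\it Hodge-Riemann of order $r$} if this holds for all such bidegrees with $\min\{p,q\}\leq r$. No deformation is required. The following is our main result.

\begin{theorem}\label{th_main}
Let $X$ be a connected compact K\"ahler manifold of dimension $n=p+q+k_1+\cdots+k_m$, with $p,q\geq0$ and $k_j\geq1$. Let $\Omega_j$ be smooth closed $(k_j,k_j)$-forms on $X$ which are Hodge-Riemann of order $\min\{p,q\}$ at every point. Then $\{\Omega_1\wedge\ldots\wedge\Omega_m\}$ satisfies the Hodge-Riemann, hard Lefschetz and Lefschetz decomposition theorems for the bidegree $(p,q)$ and for every K\"ahler form on $X$.

More generally, let the $\Omega_j$ be such forms on complex manifolds $Y_j$ and let $\pi_j:X\to Y_j$ be holomorphic maps. The same conclusion holds for $\{\pi_1^*\Omega_1\wedge\ldots\wedge\pi_m^*\Omega_m\}$ if, for every non-empty $I\subset\{1,\ldots,m\}$, the differential of $(\pi_j)_{j\in I}$ has everywhere rank at least $p+q+\sum_{j\in I}k_j$.
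\end{theorem}

The rank condition is necessary for the pointwise statement, hence also for constant forms and linear maps on tori, see Proposition \ref{prop_product}. The next theorem describes the forms which may be used as factors. We call $\Omega$ a {\it Lefschetz form for $(p,q)$} if $\alpha\mapsto\alpha\wedge\Omega$ is injective on $(p,q)$-forms.

\begin{theorem}\label{th_cone}
Consider real $(k,k)$-forms on a complex vector space of dimension $p+q+k$.
\begin{enumerate}
\item[\rm(a)] If $\Omega$ satisfies \eqref{eq_hr} for one K\"ahler form, it does for all of them. Moreover, $\Omega\wedge\omega_1\wedge\ldots\wedge\omega_{p+q-a-b}$ is Hodge-Riemann for $(a,b)$ whenever $0\leq a\leq p$, $0\leq b\leq q$ and the $\omega_j$ are K\"ahler forms.
\item[\rm(b)] The Hodge-Riemann forms for $(p,q)$ make up a union of connected components of the set of Lefschetz forms for $(p,q)$. The component containing $\omega^k$ is the Hodge-Riemann cone of \cite{DN13}. In particular, that cone is independent of $\omega$.
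\end{enumerate}
\end{theorem}

So, on a connected manifold, a form which is Lefschetz everywhere and Hodge-Riemann at one point is Hodge-Riemann everywhere. Assertion (b) answers Problem 2.4 of \cite{DN13} in the affirmative, without the positivity assumed there. The case $\min\{p,q\}\leq2$ of that problem was settled in \cite[Prop.~2.5]{DN13}, see also \cite[Prop.~9.1]{BS} and \cite[Prop.~4.1]{DN06}. The other problem of \cite{DN13}, on determinants of Griffiths positive matrices, has a negative answer by Z.~Chen \cite{Chen}.

Here is an explicit case of the above theorems. The metrics in it need not be K\"ahler and there is no condition relating one to another.

\begin{corollary}\label{cor_explicit}
Let $X,p,q,k_j$ be as in Theorem \ref{th_main} and let $\Omega_j$ be smooth closed real $(k_j,k_j)$-forms on $X$. Assume that there are Hermitian metrics $\theta_j$ with the following property: at each point, in some $\theta_j$-unitary coframe, the moduli of the coefficients of $\Omega_j-\theta_j^{k_j}/k_j!$ have sum less than $1$. Then $\{\Omega_1\wedge\ldots\wedge\Omega_m\}$ satisfies the three theorems for the bidegree $(p,q)$.
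\end{corollary}

The method also applies to some forms which degenerate along subvarieties.

\begin{theorem}\label{th_torus}
Let $f:X\to T$ be a holomorphic map from a connected compact K\"ahler manifold of dimension $n=p+q+k$ to a compact complex torus. Assume that, for some K\"ahler class $\kappa$ on $T$, the powers of $f^*\kappa$ satisfy the hard Lefschetz theorem in all bidegrees. Let $\Omega$ be a constant $(k,k)$-form on $T$ which is Hodge-Riemann of order $\min\{p,q\}$. Then $\{f^*\Omega\}$ satisfies the three theorems for the bidegree $(p,q)$ and for every K\"ahler form on $X$.
\end{theorem}

The hypothesis holds when $f$ is finite, since $f^*\kappa$ is then a K\"ahler class. By de Cataldo-Migliorini \cite[Th.~2.3.1]{dCM}, it also holds when $X$ and $T$ are projective and $f$ is semismall onto its image.

To our knowledge, the earlier extensions of the mixed theorems concern explicit polynomials in $(1,1)$-forms or in Chern roots. For Schur and related polynomials, see Ross-Toma \cite{RT}, Ross-S\"uss-Wannerer \cite{RSW} and Lu-Zheng \cite{LuZheng}. For determinants, see \cite{Chen}, and for products of partially positive $(1,1)$-forms, see E.~Li \cite{Li}. When all the $k_j$ equal 1, the rank condition in Theorem \ref{th_main} is due to Hu-Xiao \cite{HuXiao}, and cohomological versions are given by Hu \cite{Hu} and Li-Zheng \cite{LiZheng}. In order 0, stability under products is the classical one for positive forms \cite{HK}. For diagonal forms of order 1, it corresponds to the stability of dually Lorentzian polynomials under products \cite{RSW}.

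Our proofs use multiplication by $1$-forms. We restrict an external product of forms to the diagonal, one hyperplane at a time. Positivity is preserved by a truncated analogue of the descent lemma of Cattani-Kaplan-Schmid \cite{CKS} and Kashiwara-Kawai \cite{KK}. Non-degeneracy is preserved because a generic $1$-form defines an exact complex below the middle degree, as in the theory of Green-Lazarsfeld \cite{GL}. The passage from forms to cohomology in Theorem \ref{th_main} follows Dinh and Nguy\^en.

\section{Hodge-Riemann forms}\label{section_forms}

This section contains the linear setting and the proof of Theorem \ref{th_cone}. We omit the sign $\wedge$ from now on.

For a complex vector space $E$ of dimension $n$, put $V^{a,b}:=\bigwedge^aE\otimes\bigwedge^b\ov E$ and $V=V(E):=\bigoplus V^{a,b}$. The K\"ahler forms are the elements $\omega=\sum i\varphi_j\ov\varphi_j$, where $(\varphi_1,\ldots,\varphi_n)$ is a basis of $E$. Such a basis is called $\omega$-unitary.

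We will also need quotients of $V$, as in \cite{Li}. By a {\it Poincar\'e algebra of dimension $d$} we mean a finite-dimensional graded-commutative $\C$-algebra $A=\bigoplus_{0\leq a,b\leq d}A^{a,b}$, possibly zero, with a conjugation exchanging $A^{a,b}$ and $A^{b,a}$, and a real linear form $\tau$ on $A^{d,d}$ such that the pairings $\tau(xy)$ on $A^{a,b}\times A^{d-a,d-b}$ are perfect. The trace $\tau$ matters only up to a positive factor. Examples are $V$, with a trace which is positive on $\omega^n$, and $H^*(X,\C)$. A graded tensor product of Poincar\'e algebras is a Poincar\'e algebra. If $\Theta\in A^{k,k}$ is real and $k\leq d$, then
$$A_\Theta:=A/\Ann(\Theta),\qquad\mbox{with the trace } x\mapsto\tau(x\Theta),$$
is a Poincar\'e algebra of dimension $d-k$.

For instance, let $\psi_1,\ldots,\psi_N$ be a basis of a subspace $W$ of $E$ and put $\Delta:=\prod i\psi_j\ov\psi_j$. Then $\Ann(\Delta)=WV+\ov WV$ and $V_\Delta=V(E/W)$. The image of a form in $V(E/W)$ is called its {\it restriction}. When $N=1$, we speak of the restriction to a hyperplane.

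Let $\omega\in A^{1,1}$ be real. For $a+b\leq d$, define a Hermitian form on $A^{a,b}$ and a primitive subspace by
$$Q(x,y):=\eps_{a,b}\,\tau(x\ov y\,\omega^{d-a-b}),\qquad
P^{a,b}:=\big\{x\in A^{a,b}:\ \omega^{d-a-b+1}x=0\big\}.$$
By duality, $P^{a,b}$ is the $Q$-orthogonal of $\omega A^{a-1,b-1}$. Let $\varphi\in A^{1,0}$ and $\eta:=i\varphi\ov\varphi$, and denote by $Q_\eta$ the Hermitian form of $(A_\eta,\omega)$. Since $\eps_{a+1,b}=-\eps_{a,b+1}=i(-1)^{a+b}\eps_{a,b}$, we have, whenever the terms are defined,
\begin{equation}\label{eq_signs}
Q(\omega x,\omega y)=-Q(x,y),\qquad Q(\varphi x,\varphi y)=Q(\ov\varphi x,\ov\varphi y)=Q_\eta(x,y).
\end{equation}

Write $(a,b)\leq(a',b')$ if $a\leq a'$ and $b\leq b'$. A subset $\Rc$ of $\N^2$ is a {\it lower set} if it contains all the bidegrees smaller than any of its elements.

\begin{definition}\rm
The pair $(A,\omega)$ is {\it polarized on} a set $\Rc\subset\N^2$ if $Q$ is positive-definite on $P^{a,b}$ for every $(a,b)\in\Rc$ with $a+b\leq d$. Let $\Omega\in V^{k,k}$ be real, $d:=n-k$, and let $\omega$ be a K\"ahler form. The pair $(\Omega,\omega)$ is {\it strictly polarized on $\Rc$} if $(V_\Omega,\omega)$ is polarized on $\Rc$ and $V_\Omega^{a,b}=V^{a,b}$ for the same bidegrees.
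\end{definition}

Strict polarization in the bidegree $(a,b)$ means exactly that $\Omega\omega^{d-a-b}$ satisfies \eqref{eq_hr} for $(a,b)$ and $\omega$. Given $(\Omega,\omega)$, we also denote by $Q$ the pull-back to $V^{a,b}$ of the Hermitian form of $V_\Omega$. By conjugation, the inequalities \eqref{eq_hr} for $(p,q)$ and for $(q,p)$ are equivalent. Theorem \ref{th_cone} will be deduced from the two following results.

\begin{proposition}\label{prop_one}
Let $\Omega$ be Hodge-Riemann for $(p,q)$. Then for every K\"ahler form $\omega'$, the pair $(\Omega,\omega')$ is strictly polarized in all bidegrees $(a,b)\leq(p,q)$. Moreover, the restriction of $\Omega$ to any hyperplane is Hodge-Riemann for $(p-1,q)$ if $p\geq1$, and for $(p,q-1)$ if $q\geq1$.
\end{proposition}

\begin{proposition}\label{prop_closed}
A limit of Hodge-Riemann forms for $(p,q)$ which is Lefschetz for $(p,q)$ is Hodge-Riemann for $(p,q)$.
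\end{proposition}

We leave open the following question. It asks whether \eqref{eq_hr} is equivalent to the definition by deformation used in \cite{DN13}. None of our results depends on the answer.

\begin{problem}
Is the set of Hodge-Riemann forms for $(p,q)$ connected?
\end{problem}

We begin with three lemmas of a standard kind.

\begin{lemma}\label{lemma_lef}
Let $(A,\omega)$ be polarized on a lower set $\Rc$, and let $(a,b)\in\Rc$ with $a+b\leq d$. Then $\omega^{d-a-b}:A^{a,b}\to A^{d-b,d-a}$ is bijective, and we have a $Q$-orthogonal decomposition $A^{a,b}=\bigoplus_{j\geq0}\omega^jP^{a-j,b-j}$.
\end{lemma}
\proof
The kernel of $\omega^{d-a-b}$ is the radical of $Q$. It is contained in $P^{a,b}$, so it is zero. The source and the target have the same dimension by duality and conjugation. As $Q$ is non-degenerate on $A^{a,b}$ and on $P^{a,b}$, we get $A^{a,b}=P^{a,b}\oplus\omega A^{a-1,b-1}$. We conclude by induction, using \eqref{eq_signs}.
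\endproof

\begin{lemma}\label{lemma_cont}
Let $a+b\leq d$ and let $U$ be the open set of pairs $(\Omega,\omega)$ for which $Q$ is non-degenerate on both $V^{a,b}$ and $V^{a-1,b-1}$. The pairs which are strictly polarized in the bidegree $(a,b)$ form a union of connected components of $U$.
\end{lemma}
\proof
Multiplication by $\omega$ is injective on $V^{a-1,b-1}$. By \eqref{eq_signs}, a pair lies in $U$ if and only if $Q$ is non-degenerate on $V^{a,b}$ and on the orthogonal of $\omega V^{a-1,b-1}$. This is the case for strictly polarized pairs. On $U$, that orthogonal varies continuously, so the signature of $Q$ on it is locally constant.
\endproof

\begin{lemma}\label{lemma_tensor}
If $(A,\omega)$ and $(A',\omega')$ are polarized on a lower set $\Rc$, then so is $(A\otimes A',\omega+\omega')$.
\end{lemma}
\proof
Choose $Q$-orthonormal bases of the spaces $P^{a,b}$ with $(a,b)\in\Rc$ and $a+b\leq d$. For a basis vector $u$, put $l:=d-a-b$ and let $S_u$ be the span of $u,\omega u,\ldots,\omega^lu$. The pairing $\tau(x\ov y)$ is non-degenerate on each $S_u$, and these spaces are mutually orthogonal for it. By Lemma \ref{lemma_lef}, their direct sum contains $A^{a,b}$ for every $(a,b)\in\Rc$. When $a+b>d$, we use here that $(d-b,d-a)\leq(a,b)$. Define $S_{u'}$ and $l'$ in the same way for $A'$.

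The spaces $S_u\otimes S_{u'}$ are mutually orthogonal and stable under $\omega+\omega'$. Their direct sum contains all the components of $A\otimes A'$ with bidegree in $\Rc$. Multiplication by $uu'$ identifies $S_u\otimes S_{u'}$ with
$$\C[\omega,\omega']/(\omega^{l+1},\omega'^{\,l'+1})=H^*(\Pb^l\times\Pb^{l'},\C).$$
This identification respects the primitive subspaces. It also respects the forms $Q$, because $\eps_{a+a',b+b'}=(-1)^{(a+b)(a'+b')}\eps_{a,b}\eps_{a',b'}$. The classical Hodge-Riemann theorem on $\Pb^l\times\Pb^{l'}$ gives the result.
\endproof

\noindent{\bf Proof of Proposition \ref{prop_one}.}
Let $\omega$ be a K\"ahler form for which \eqref{eq_hr} holds. We first prove the second assertion. By conjugation, it suffices to treat $(p-1,q)$. Fix $\varphi\in E\setminus\{0\}$ and put $\eta:=i\varphi\ov\varphi$. Since $\eta^2=0$, the form $Q$ vanishes on $\eta V^{p-1,q-1}$. So, by \eqref{eq_hr}, the map
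$$\Omega\omega:\ \eta V^{p-1,q-1}\longrightarrow\eta V^{n-q,n-p}$$
is injective. Both spaces have dimension $\binom{n-1}{p-1}\binom{n-1}{q-1}$, hence it is bijective.

Let $x\in V^{p-1,q}$ satisfy $\eta x\Omega\omega=0$. The form $\varphi x\Omega\omega$ is killed by $\varphi$ and by $\ov\varphi$, so it lies in $\eta V^{n-q,n-p}$. Therefore, there is $y\in V^{p-1,q-1}$ such that $x_0:=x-\ov\varphi y$ satisfies $\varphi x_0\Omega\omega=0$. We obtain from \eqref{eq_signs} and \eqref{eq_hr} that
$$Q_\eta(x,x)=Q_\eta(x_0,x_0)=Q(\varphi x_0,\varphi x_0)\geq0.$$
Equality implies $\varphi x_0=0$ and then $\eta x=0$. This is \eqref{eq_hr} for the restrictions of $\Omega$ and $\omega$.

We prove the first assertion by induction on $d=p+q$. It is clear for $d=0$. Let $d\geq1$ and let $\Rc$ be the lower set of the bidegrees $(a,b)\leq(p,q)$ other than $(p,q)$. By the above and the induction hypothesis, for every K\"ahler form $\omega'$, the restriction of $(\Omega,\omega')$ to any hyperplane is strictly polarized on $\Rc$.

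The next step is Timorin's argument. Write $\omega'=\sum\eta_j$ with $\eta_j=i\varphi_j\ov\varphi_j$, and let $Q$ now refer to $(\Omega,\omega')$. Let $(a,b)\in\Rc$ and let $x\in V^{a,b}$ satisfy $x\Omega\omega'^{\,d-a-b}=0$. The restrictions of $x$ to hyperplanes are primitive, and $\sum Q_{\eta_j}(x,x)=Q(x,x)=0$. Hence $\eta_jx=0$ for all $j$. So $\omega'x=0$, and $x=0$ because $a+b<n$. Thus, for every $\omega'$, the form $Q$ is non-degenerate in all bidegrees of $\Rc$.

To determine its signature, let $g_t$, $0\leq t\leq1$, be the endomorphism of $V$ induced by $\varphi_n\mapsto t\varphi_n$ and $\varphi_j\mapsto\varphi_j$ for $j<n$. For $t>0$, the pair $(g_t\Omega,\omega')$ is isomorphic to $(\Omega,g_t^{-1}\omega')$, so its Hermitian forms are non-degenerate on $\Rc$. For $t=0$, we have
$$V_{g_0\Omega}=V(E/\C\varphi_n)_{\Omega'}\otimes V(\C\varphi_n),$$
where $\Omega'$ is the restriction of $\Omega$. By Lemma \ref{lemma_tensor}, $(g_0\Omega,\omega')$ is strictly polarized on $\Rc$. By Lemma \ref{lemma_cont}, so is $(\Omega,\omega')$.

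Finally, the form $Q$ on $V^{p,q}$ does not involve the K\"ahler form and is non-degenerate. Lemma \ref{lemma_cont}, applied along the segment from $\omega$ to $\omega'$, gives the strict polarization in the bidegree $(p,q)$. \hfill$\square$

\bigskip

The following lemma on multiplication by $1$-forms will be used throughout.

\begin{lemma}\label{lemma_phi}
Let $(A,\omega)$ be polarized on a lower set containing $(a+1,b)$, where $a+b<d$, and let $\varphi\in A^{1,0}$.
\begin{enumerate}
\item[\rm(i)] If $x\in P^{a,b}$, then $\varphi x=u+\omega v$ with $u\in P^{a+1,b}$, $v\in P^{a,b-1}$ and $Q(v,v)=|Q(x,\ov\varphi v)|$.
\item[\rm(ii)] Every $x\in A^{a,b}$ can be written as $x=x_0+\ov\varphi y+\omega z$, where both $x_0$ and $\varphi x_0$ are primitive.
\end{enumerate}
The conjugate statements hold if the lower set contains $(a,b+1)$ instead.
\end{lemma}
\proof
Put $l:=d-a-b$. If $x$ is primitive, then $\omega^{l+1}x=0$, so $\varphi x$ is $Q$-orthogonal to $\omega^2A^{a-1,b-2}$. Lemma \ref{lemma_lef} gives $\varphi x=u+\omega v$ with $u,v$ primitive. As $\omega^lu=0$, we have $\tau(v\ov v\omega^{l+1})=\tau(\varphi x\ov v\omega^l)$. This proves (i).

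Let $\pi:A^{a,b}\to P^{a,b}$ be the projection along $\omega A^{a-1,b-1}$. Since $Q$ is positive-definite on $P^{a,b}$, we can write $\pi(x)=x_0+\pi(\ov\varphi y)$, where $y\in P^{a,b-1}$ and $x_0\in P^{a,b}$ is orthogonal to $\pi(\ov\varphi P^{a,b-1})$. Then $x_0$ is orthogonal to $\ov\varphi P^{a,b-1}$, and (i) shows that $\varphi x_0$ is primitive.
\endproof

Assume that $\Omega$ is Hodge-Riemann for $(p,q)$ and fix $\omega=\sum i\varphi_j\ov\varphi_j$. By Proposition \ref{prop_one}, any $x\in V^{a,b}$ with $(a,b)\leq(p,q)$ has a decomposition $x=\sum\omega^jx_j$ with $x_j$ primitive in $V_\Omega$. Define its {\it Hodge norm} by $|x|^2:=\sum Q(x_j,x_j)$. We have $|Q(x,y)|\leq|x||y|$. The point of the next estimate is that it is uniform in $\Omega$.

\begin{lemma}\label{lemma_bound}
There is a constant $C$, depending only on $n$, such that $|\chi x|\leq C|x|$ whenever $\chi$ is one of the $\varphi_j,\ov\varphi_j$ and the bidegree of $\chi x$ is at most $(p,q)$.
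\end{lemma}
\proof
Put $c_{-1}:=0$ and $c_s:=1+nc_{s-1}$. For $x$ primitive of total degree $s$, write $\chi x=u+\omega v$ as in Lemma \ref{lemma_phi}. We claim that
$$|u|^2\leq c_s|x|^2\qquad\mbox{and}\qquad|v|^2\leq c_{s-1}|x|^2.$$
We argue by induction on $s$. If $s=0$, then $v=0$. Otherwise, only the primitive component of $\ov\chi v$ contributes to $Q(x,\ov\chi v)$, and the induction hypothesis gives
$$|v|^2=|Q(x,\ov\chi v)|\leq\sqrt{c_{s-1}}\,|x||v|.$$
This is the second inequality. For the first one, suppose for instance that $\chi$ has bidegree $(1,0)$, and write $\varphi_jx=u_j+\omega v_j$ for each $j$. By \eqref{eq_signs},
$$\sum_j\big(|u_j|^2-|v_j|^2\big)=\sum_jQ(\varphi_jx,\varphi_jx)=Q(x,x)=|x|^2.$$
Hence $|u_j|^2\leq(1+nc_{s-1})|x|^2$, which proves the claim. Applying it to each primitive component of a general $x$, we get the lemma with $C:=2\sqrt{c_n}$.
\endproof

\noindent{\bf Proof of Proposition \ref{prop_closed}.}
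Let $\Omega_\nu$ be Hodge-Riemann forms converging to a Lefschetz form $\Omega$. Denote by $Q_\nu$ and $|\cdot|_\nu$ their Hermitian forms and Hodge norms. Let $\|\cdot\|$ be the norm for which the monomials in the $\varphi_j,\ov\varphi_j$ are orthonormal. All bidegrees below are at most $(p,q)$, and the constants implicit in $\lesssim$ are independent of $\nu$ for $\nu$ large.

The numbers $|1|_\nu^2=Q_\nu(1,1)$ are bounded. By Lemma \ref{lemma_bound}, so are the Hodge norms of the monomials. Hence $|x|_\nu\lesssim\|x\|$. For $x\in V^{p,q}$, since $\Omega$ is Lefschetz,
$$\|x\|\lesssim\sup_{\|y\|=1}|Q_\nu(x,y)|\lesssim|x|_\nu.$$
For $x\in V^{a,b}$, choose a monomial $\mu$ of bidegree $(p-a,q-b)$ having no factor in common with a monomial of $x$ whose coefficient has maximal modulus. Lemma \ref{lemma_bound} gives
$$\|x\|\lesssim\|\mu x\|\lesssim|\mu x|_\nu\lesssim|x|_\nu.$$
So the Hodge norms are uniformly equivalent to $\|\cdot\|$.

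If $x=\sum\omega^jx_j$ is the decomposition associated with $\Omega_\nu$, the form $x':=\sum(-1)^j\omega^jx_j$ satisfies $|x'|_\nu=|x|_\nu$ and $Q_\nu(x,x')=|x|_\nu^2$. Therefore $\|x\|\lesssim\sup_{\|y\|=1}|Q_\nu(x,y)|$ in every bidegree $(a,b)\leq(p,q)$. In the limit, the Hermitian form of $(\Omega,\omega)$ is non-degenerate in all these bidegrees. Lemma \ref{lemma_cont} ends the proof. \hfill$\square$

\bigskip

\noindent{\bf End of the proof of Theorem \ref{th_cone}.}
By Proposition \ref{prop_one}, the inequality \eqref{eq_hr} holds for every K\"ahler form, and $\Omega\omega_1$ is Hodge-Riemann for $(p-1,q)$ and $(p,q-1)$ when these bidegrees are non-negative. Iterating gives (a). The first assertion of (b) follows from Lemma \ref{lemma_cont} and Proposition \ref{prop_closed}.

The cone of \cite[Def.~2.1]{DN13} consists of the forms which can be joined to $\omega^k$ by a path $\Omega_t$ such that $\Omega_t\omega^{2j}$ is Lefschetz for $(p-j,q-j)$, for all $t$ and all $0\leq j\leq\min\{p,q\}$. Assume this only for $j=0$. Since $\omega^k$ is Hodge-Riemann, so is every $\Omega_t$. Then (a) gives the conditions for all $j$. Finally, the powers $\omega^k$ all lie in one component because the K\"ahler forms make up a convex set. \hfill$\square$

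\section{Products of Hodge-Riemann forms}\label{section_products}

In this section, we prove the linear version of Theorem \ref{th_main}. Fix $r\geq0$ and put $\Rc:=\{(a,b)\in\N^2:\ b\leq r\}$. By Proposition \ref{prop_one}, a form $\Omega$ is Hodge-Riemann of order $r$ if and only if $(\Omega,\omega)$ is strictly polarized on $\Rc$ for one, or for every, K\"ahler form $\omega$.

\begin{proposition}\label{prop_product}
Let $E_1,\ldots,E_m$ be subspaces of $E$. Let $\Omega_j\in V(E_j)$ be a $(k_j,k_j)$-form, $k_j\geq1$, which is Hodge-Riemann of order $r$ with respect to $E_j$. Assume that $d:=n-\sum k_j\geq0$. Then $\Omega:=\Omega_1\cdots\Omega_m$ is Hodge-Riemann of order $r$ provided that
\begin{equation}\label{eq_rank}
\dim\sum_{j\in I}E_j\geq d+\sum_{j\in I}k_j\qquad\mbox{for every non-empty }I\subset\{1,\ldots,m\}.
\end{equation}
If \eqref{eq_rank} fails, $\Omega$ is not Lefschetz for any bidegree.
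\end{proposition}

The condition \eqref{eq_rank} is automatic when all the $E_j$ are equal to $E$. We start with the descent lemma.

\begin{lemma}\label{lemma_descent}
Let $(A,\omega)$ be of dimension $D\geq1$ and polarized on $\Rc$. Let $\varphi\in A^{1,0}$ and $\eta:=i\varphi\ov\varphi$. Then $(A_\eta,\omega)$ is polarized on $\Rc$. Moreover, $\Ann(\eta)=\Ann(\varphi)+\ov\varphi A$ in the bidegrees $(a,b)\in\Rc$ with $a+b<D$.
\end{lemma}
\proof
The ideal $J:=\Ann(\varphi)+\ov\varphi A$ is contained in $\Ann(\eta)$. Let $(a,b)\in\Rc$ with $l:=D-a-b\geq1$. Both assertions follow from this claim: if $x\in A^{a,b}$ and $\eta\omega^lx=0$, then $Q_\eta(x,x)\geq0$, with equality only if $x\in J$.

We use induction on $b$. Write $x=x_0+\ov\varphi y+\omega z$ as in Lemma \ref{lemma_phi}(ii), with $y=z=0$ if $b=0$. Since $\omega^l\varphi x_0=0$, we have $\eta\omega^{l+1}z=0$. So $z$ satisfies the hypothesis of the claim and $Q_\eta(z,z)=0$. By induction, $z\in J$, and hence $x-x_0\in J$. It follows that
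$$Q_\eta(x,x)=Q_\eta(x_0,x_0)=Q(\varphi x_0,\varphi x_0)\geq0,$$
because $\varphi x_0$ is primitive. If equality holds, then $\varphi x_0=0$ and $x\in J$.
\endproof

For $\psi\in A^{1,0}$, multiplication by $\psi$ is a differential on $A$. Its cohomology is the bigraded $A$-module
$$H(A,\psi):=\Ann(\psi)/\psi A.$$
We say that $\psi$ is {\it exact on $A$ up to degree $s$} if $H(A,\psi)$ vanishes in the bidegrees $(a,b)\in\Rc$ with $a+b\leq s$.

\begin{lemma}\label{lemma_exact}
In the situation of Lemma \ref{lemma_descent}, assume that $\varphi$ is exact on $A$ up to degree $D-1$. Then $\Ann(\eta)=\varphi A+\ov\varphi A$ in the bidegrees $(a,b)\in\Rc$ with $a+b<D$. Moreover, let $\psi\in A^{1,0}$ and $s\leq D-2$. If $\psi-c\varphi$ is exact on $A$ up to degree $s$ for every $c\in\C$, then $\psi$ is exact on $A_\eta$ up to degree $s$.
\end{lemma}
\proof
The first assertion is a direct consequence of Lemma \ref{lemma_descent}. Let $(a,b)\in\Rc$ with $a+b\leq s$. We show that
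$$K:=\big\{x\in A^{a,b}:\ \varphi\psi x=0\big\}\big/\big(\varphi A^{a-1,b}+\psi A^{a-1,b}\big)$$
is zero. If $\varphi\psi x=0$, the exactness of $\varphi$ gives $\psi x=\varphi y$, where $y\in A^{a,b}$ is unique modulo $\varphi A$. We have $\varphi\psi y=-\psi\psi x=0$. If $x=\varphi x'+\psi x''$, we can take $y=-\psi x'$. So $x\mapsto y$ defines an endomorphism of $K$.

Suppose $K\neq0$ and let $x$ represent an eigenvector. Then $y=cx+\varphi y'+\psi y''$ for some $c\in\C$, and
$$(\psi-c\varphi)(x+\varphi y'')=\varphi\psi y''+\psi\varphi y''=0.$$
The exactness of $\psi-c\varphi$ implies $x\in\varphi A+\psi A$, a contradiction. So $K=0$.

It remains to prove that every $x\in A^{a,b}$ with $\eta\psi x=0$ belongs to $\varphi A+\ov\varphi A+\psi A$. We use induction on $b$. By the first assertion, $\psi x=\varphi w+\ov\varphi y$ with $y\in A^{a+1,b-1}$. Multiplying by $\varphi\psi$, we get $\eta\psi y=0$. So $y=\varphi y_1+\ov\varphi y_2+\psi y_3$, by induction if $b\geq1$ and trivially if $b=0$. Then
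$$\varphi\psi(x+\ov\varphi y_3)=\varphi\ov\varphi\psi y_3+\varphi\psi\ov\varphi y_3=0.$$
Since $K=0$, we conclude that $x+\ov\varphi y_3\in\varphi A+\psi A$.
\endproof

Now let $W$ be a complex vector space of dimension $N$ with a linear map to $A^{1,0}$. We use the same letter for a vector and its image. For a basis $(\psi_j)$ of $W$, put $\Delta:=\prod i\psi_j\ov\psi_j$. A change of basis multiplies $\Delta$ by a positive number. Let $Z_s$ be the set of $\psi\in W\setminus\{0\}$ which are not exact on $A$ up to degree $s$. This set is constructible and invariant under $\C^*$. In particular, $\dim Z_s\leq0$ means that $Z_s$ is empty.

\begin{proposition}\label{prop_restriction}
Let $(A,\omega)$ be of dimension $D\geq N$ and polarized on $\Rc$, and put $d:=D-N$. Assume that
\begin{equation}\label{eq_gv}
\dim Z_s\leq s-d\qquad\mbox{for all } s<D,
\end{equation}
with the convention $\dim\varnothing=-\infty$. Then $(A_\Delta,\omega)$ is polarized on $\Rc$, and $\Ann(\Delta)=WA+\ov WA$ in the bidegrees $(a,b)\in\Rc$ with $a+b\leq d$.
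\end{proposition}
\proof
We use induction on $N$, the case $N=0$ being trivial. Since $\dim Z_{D-1}\leq N-1$, there is $\varphi\in W\setminus\{0\}$ which is exact up to degree $D-1$. Put $\eta:=i\varphi\ov\varphi$. By Lemma \ref{lemma_descent}, the algebra $A_\eta$, of dimension $D-1$, is polarized on $\Rc$. As $\varphi$ vanishes in $A_\eta$, the space $W':=W/\C\varphi$ maps to $A_\eta^{1,0}$.

By Lemma \ref{lemma_exact}, for $s<D-1$ the corresponding set $Z'_s$ is contained in the image of $Z_s$ in $W'$. So $(A_\eta,W')$ satisfies \eqref{eq_gv} with the same $d$. We apply to it the induction hypothesis, and conclude with the first assertion of Lemma \ref{lemma_exact}.
\endproof

\noindent{\bf Proof of Proposition \ref{prop_product}.}
Assume \eqref{eq_rank} and put $d_j:=\dim E_j-k_j$. Taking $I=\{j\}$ gives $d_j\geq d$. Taking $I=\{1,\ldots,m\}$ shows that the sum map $\rho:\widetilde E:=\bigoplus E_j\to E$ is surjective. Let $W$ be its kernel. Choose K\"ahler forms $\omega_j\in V(E_j)$, and define in $\widetilde V:=V(\widetilde E)=\bigotimes V(E_j)$ the forms $\widetilde\Omega:=\Omega_1\otimes\cdots\otimes\Omega_m$ and $\widetilde\omega:=\sum\omega_j$. The algebra
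$$A:=\widetilde V_{\widetilde\Omega}=A_1\otimes\cdots\otimes A_m,\qquad A_j:=V(E_j)_{\Omega_j},$$
has dimension $D=\sum d_j=d+\dim W$. By Lemma \ref{lemma_tensor}, $(A,\widetilde\omega)$ is polarized on $\Rc$.

We check \eqref{eq_gv}. The algebras $A_j$ and $V(E_j)$ coincide in the bidegrees of $\Rc$ of total degree at most $d_j$. Multiplication by a non-zero vector is an exact differential on an exterior algebra. So every non-zero vector of $E_j$ is exact on $A_j$ up to degree $d_j-1$. Let $\psi=(\psi_1,\ldots,\psi_m)\in W\setminus\{0\}$ and $I:=\{j:\psi_j\neq0\}$. By the K\"unneth formula $H(A,\psi)=\bigotimes H(A_j,\psi_j)$, the vector $\psi$ can belong to $Z_s$ only if $\sum_{j\in I}d_j\leq s$. For such a set $I$, the condition \eqref{eq_rank} gives
$$\dim\Big(W\cap\bigoplus_{j\in I}E_j\Big)=\sum_{j\in I}\dim E_j-\dim\sum_{j\in I}E_j\leq\sum_{j\in I}d_j-d\leq s-d.$$
Hence \eqref{eq_gv} holds and Proposition \ref{prop_restriction} applies.

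The map $\rho$ identifies $\widetilde V_\Delta=\widetilde V/(W\widetilde V+\ov W\widetilde V)$ with $V$. It sends $\widetilde\Omega$ to $\Omega$ and $\widetilde\omega$ to a K\"ahler form $\omega$. Therefore $A_\Delta=\widetilde V_{\widetilde\Omega\Delta}=V_\Omega$, and $(V_\Omega,\omega)$ is polarized on $\Rc$. In the bidegrees of $\Rc$ of total degree at most $d$, we have $A=\widetilde V$ because $d\leq d_j$. So Proposition \ref{prop_restriction} gives $V_\Omega=V$ in these bidegrees. Thus $\Omega$ is Hodge-Riemann of order $r$.

Conversely, suppose that \eqref{eq_rank} fails for $I$, and let $p+q=d$. Put $E':=\sum_{j\in I}E_j$, $n':=\dim E'$, $k':=\sum_{j\in I}k_j$ and $\Omega':=\prod_{j\in I}\Omega_j$. If $n'<k'$, then $\Omega=0$. Otherwise, there is $(a,b)\leq(p,q)$ with $a+b=n'-k'+1\leq n'$. Multiplication by $\Omega'$ sends $V(E')^{a,b}$ to a space of dimension $\binom{n'}{a-1}\binom{n'}{b-1}<\binom{n'}a\binom{n'}b$. So it kills some $x\neq0$. The product of $x$ with a suitable monomial is a non-zero $(p,q)$-form killed by $\Omega$. \hfill$\square$

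\bigskip

For Theorem \ref{th_torus}, we need another way to check \eqref{eq_gv}. The next lemma is an algebraic counterpart of the generic vanishing theorems of Green-Lazarsfeld \cite{GL} and Popa-Schnell \cite{PS}. The tangent space argument in its proof comes from \cite{GL}.

\begin{lemma}\label{lemma_gv}
Let $A$ be a Poincar\'e algebra of dimension $d$ with a linear map $E\to A^{1,0}$, and let $\theta\in A^{1,1}$ be the image of a K\"ahler form. Assume that $(A,\theta)$ is polarized on $\N^2$. Then for $l\geq1$, the set $Z$ of $\psi\in E$ such that $H(A,\psi)$ is non-zero in some total degree at most $d-l$ has codimension at least $l$.
\end{lemma}
\proof
Let $\psi\in Z$. We first show that $\theta^l$ acts non-trivially on $H(A,\psi)$. Let $x$ be a bihomogeneous representative of a non-zero class of minimal total degree $s\leq d-l$. By the conjugate of Lemma \ref{lemma_phi}(ii), $x=x_0+\psi y+\theta z$ with $x_0$ and $\ov\psi x_0$ primitive. Then $\psi x_0=-\theta\psi z$. So in the decomposition $\psi x_0=u+\theta v$ of Lemma \ref{lemma_phi}(i), we have $u=0$ and $v=-\psi z$. Moreover,
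$$Q(v,v)=|Q(x_0,\ov\psi\psi z)|=0,$$
since $\theta^{d-s}\ov\psi x_0=0$. Hence $\psi x_0=0$ and $\psi z=0$. The minimality of $s$ gives $z\in\psi A$, so $x_0\neq0$. By \eqref{eq_signs}, $Q(\ov\psi x_0,\ov\psi x_0)=0$. Thus $\ov\psi x_0=0$, that is, $\psi\ov x_0=0$. As $\tau(\theta^{d-s}x_0\ov x_0)\neq0$, the element $\theta^{d-s}x_0$ is not in $\psi A$. This proves our assertion.

The set $Z$ is a finite union of locally closed submanifolds on each of which the multiplication by $\psi$ has constant rank. Consider one of them, of codimension $c$, and a holomorphic curve $\psi_t$ in it with $\psi_0=\psi$. Every $x\in\Ann(\psi)$ extends to a holomorphic family $x_t\in\Ann(\psi_t)$. Differentiating at $0$ gives $\psi_0'x\in\psi A$. So the tangent space at $\psi$ acts trivially on $H(A,\psi)$. Take a unitary basis of $E$ containing a basis of this tangent space. We see that $\theta$ acts on $H(A,\psi)$ as a sum of $c$ commuting operators of square zero. Hence $\theta^{c+1}$ acts trivially, and $c\geq l$.
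\endproof

\section{Lefschetz and Hodge-Riemann theorems}\label{section_global}

We now prove Theorem \ref{th_main}, Corollary \ref{cor_explicit} and Theorem \ref{th_torus}. The next proposition is essentially that of Dinh-Nguy\^en \cite[\S3]{DN13}. Since it is stated there with a deformation hypothesis, we include a proof, which is a variant of theirs. Let $\Ec^{a,b}$ be the space of smooth $(a,b)$-forms on $X$, with its $L^2$ inner product, and normalize $\ddc=i\partial\ov\partial$.

\begin{proposition}\label{prop_global}
Let $(X,\omega)$ be a compact K\"ahler manifold and let $\Omega$ be a smooth closed form which is Hodge-Riemann for $(p,q)$ at every point. Then $\{\Omega\}$ satisfies the three theorems for the bidegree $(p,q)$.
\end{proposition}
\proof
By Theorem \ref{th_cone}(a), the inequality \eqref{eq_hr} holds everywhere for the given $\omega$. Let $\alpha\in\Ec^{p,q}$ be closed with $\{\alpha\}$ primitive. We claim that $\alpha$ is cohomologous to a smooth $(p,q)$-form $\alpha'$ with $\alpha'\Omega\omega=0$. If $p=0$ or $q=0$, we can take $\alpha'=\alpha$ for bidegree reasons. Otherwise, define a bundle map $R:\Ec^{p,q}\to\Ec^{p-1,q-1}$ by
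$$\langle R\beta,v\rangle=\eps_{p-1,q-1}\int_X\beta\,\ov v\,\Omega\omega.$$
At each point, $R\beta=0$ if and only if $\beta\Omega\omega=0$. Consider on $\Ec^{p-1,q-1}$ the operators
$$S:=R\circ\ddc\qquad\mbox{and}\qquad L:=\partial\partial^*+\ov\partial\,\ov\partial^*.$$
Both are formally self-adjoint, the first one by Stokes' formula. We have $\ddc L=0$, hence $SL=LS=0$.

The operator $S^2+L^2$ is elliptic. Indeed, suppose that the symbols of $S$ and $L$ at a non-zero real covector $\varphi+\ov\varphi$ both kill $u$. Then $\beta:=i\varphi\ov\varphi u$ satisfies $\beta\Omega\omega=0$ and $\beta\ov\beta=0$. By \eqref{eq_hr}, $\beta=0$, so $u\in\varphi V+\ov\varphi V$. But the kernel of the symbol of $L$ is orthogonal to this space. Hence $u=0$.

If $(S^2+L^2)u=0$, then $Su=0$. Since $\int_X\ddc u\,\ddc\ov u\,\Omega=0$, we deduce from \eqref{eq_hr} that $\ddc u=0$. On the other hand, $\alpha\Omega\omega$ is $\ddc$-exact by the $\ddc$-lemma. So $R\alpha$ is orthogonal to all $\ddc$-closed forms, and in particular to the kernel of $S^2+L^2$. By the theory of self-adjoint elliptic operators \cite[Chap.~IV]{Wells}, $R\alpha=S^2w+L^2w$ for a smooth form $w$. The form $L^2w$ is orthogonal to $R\alpha$ and to $S^2w$, so it vanishes. The claim holds with $\alpha':=\alpha-\ddc Sw$.

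Integrating \eqref{eq_hr} for $\alpha'$, we get $Q(\{\alpha\},\{\alpha\})>0$ unless $\alpha'=0$. This is the Hodge-Riemann theorem. A class killed by $\{\Omega\}$ is primitive and isotropic, hence zero. With Poincar\'e duality, this gives the hard Lefschetz theorem. Finally, $Q$ is non-degenerate on $H^{p,q}(X,\C)$ and on the primitive subspace, which is the orthogonal of $\{\omega\}\smile H^{p-1,q-1}(X,\C)$. The Lefschetz decomposition follows.
\endproof

\noindent{\bf End of the proof of Theorem \ref{th_main}.}
The first assertion is the case $\pi_j={\rm id}$ of the second one. Put $r:=\min\{p,q\}$. Fix a point $x$ of $X$ and let $E$ be the complex cotangent space at $x$. Let $E_j\subset E$ be the image under $\pi_j^*$ of the cotangent space of $Y_j$ at $\pi_j(x)$. The hypothesis on the ranks is exactly \eqref{eq_rank}.

The value of $\pi_j^*\Omega_j$ at $x$ is the element of $V(E_j)$ obtained from $\Omega_j$ by successive restrictions to hyperplanes. As $\dim E_j\geq k_j$, Proposition \ref{prop_one} shows that it is Hodge-Riemann of order $r$ with respect to $E_j$. By Proposition \ref{prop_product}, the product of the $\pi_j^*\Omega_j$ is Hodge-Riemann for $(p,q)$ at $x$. We conclude by Proposition \ref{prop_global}. \hfill$\square$

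\bigskip

\noindent{\bf Proof of Corollary \ref{cor_explicit}.}
We work at a point and drop the index $j$. Write $\Omega=\theta^k/k!+\Theta$, and use the norm for which the monomials in the given coframe are orthonormal. The classical Lefschetz decomposition is orthogonal for this norm. For a $\theta$-primitive form $u$ of degree $n-l$, we have $\|\theta^hu\|^2=\frac{h!\,l!}{(l-h)!}\|u\|^2$. Taking $l=k+2h$ gives $\|\theta^{k+h}u\|=\frac{(k+h)!}{h!}\|\theta^hu\|$. Hence $\|\theta^kx\|\geq k!\,\|x\|$ for every form $x$ of degree $n-k$.

By hypothesis, $\|\Theta x\|<\|x\|$ for $x\neq0$. So $\theta^k/k!+t\Theta$ is Lefschetz in all bidegrees for $0\leq t\leq1$. By Theorem \ref{th_cone}(b), $\Omega$ is Hodge-Riemann of every order, and Theorem \ref{th_main} applies. \hfill$\square$

\bigskip

\noindent{\bf Proof of Theorem \ref{th_torus}.}
We can assume $q\leq p$, and take $r:=q$ in Section \ref{section_products}. Put $B:=H^*(X,\C)$ and $g:=\dim T$. Identify $H^*(T,\C)$ with $V=V(E)$, where $E$ is the space of holomorphic $1$-forms on $T$. The class $\theta:=f^*\kappa$ satisfies $\theta^n\neq0$, so $g\geq n$. It is a limit of K\"ahler classes and its powers satisfy the hard Lefschetz theorem. The continuity argument of Lemma \ref{lemma_cont} then shows that $(B,\theta)$ is polarized on $\N^2$.

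Let $\omega$ be a K\"ahler class on $X$, and choose $\delta>0$ such that $\omega-\delta\theta$ is K\"ahler. By Lemma \ref{lemma_tensor}, the algebra $A:=B\otimes V_\Omega$ is polarized on $\Rc$ by $\widetilde\omega:=(\omega-\delta\theta)\otimes1+1\otimes\delta\kappa$. Let $W$ be the subspace of $B\otimes V$ formed by the elements $1\otimes\varphi-f^*\varphi\otimes1$ with $\varphi\in E$. In the notation of Proposition \ref{prop_restriction}, we have $D=n+g-k$, $N=g$ and $d=n-k$.

Every $\varphi\neq0$ is exact on $V_\Omega$ up to degree $g-k-1$. If the corresponding element of $W$ lies in $Z_s$, the K\"unneth formula shows that $H(B,f^*\varphi)$ is non-zero in some degree at most $s-(g-k)=n-(D-s)$. By Lemma \ref{lemma_gv}, for $s<D$ we get $\dim Z_s\leq g-(D-s)=s-d$. So Proposition \ref{prop_restriction} applies.

The algebra $B\otimes V$ is the exterior algebra over $B$ generated by $W$ and $\ov W$. Therefore, the map $x\otimes y\mapsto xf^*y$, whose kernel is generated by $W$ and $\ov W$, identifies $(B\otimes V)_\Delta$ with $B$. The traces agree up to a positive factor. Indeed, for $x\in B^{n,n}$, the product $(x\otimes1)\Delta$ is the tensor product of $x$ with a positive volume form. It follows that $A_\Delta=B_{f^*\Omega}$, and $\widetilde\omega$ is sent to $\omega$.

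Since $d\leq g-k$, we have $A=B\otimes V$ in the bidegrees of $\Rc$ of total degree at most $d$. So Proposition \ref{prop_restriction} shows that $(B_{f^*\Omega},\omega)$ is polarized in the bidegree $(p,q)$ and that $B_{f^*\Omega}^{p,q}=H^{p,q}(X,\C)$. This is the Hodge-Riemann theorem for $\{f^*\Omega\}$. The two other theorems follow as in Proposition \ref{prop_global}. \hfill$\square$

\begin{remark}\rm
By Theorem \ref{th_cone}(a), a form $\Omega$ as in Proposition \ref{prop_global}, multiplied by any $p+q-a-b$ K\"ahler forms, satisfies the three theorems for each bidegree $(a,b)\leq(p,q)$. In particular, the cup-product with $\{\Omega\}$ is injective on all these groups $H^{a,b}(X,\C)$, and $Q$ has the same signature on $H^{p,q}(X,\C)$ as in the classical case. We do not know whether Theorem \ref{th_torus} extends to finite maps with values in an arbitrary compact K\"ahler manifold.
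\end{remark}

\end{document}
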